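\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bon}{\overline{1}}
\newcommand{\bi}{\overline{i}}
\newcommand{\bj}{\overline{j}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Uh}{\widehat{U}^+}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\SDT}{\mathrm{SDT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\zero}{\boldsymbol{0}}

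\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The crystal basis $B(-\infty)$ for the queer Lie superalgebra]{The crystal basis $B(-\infty)$\\ for the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the upper half of the quantum queer superalgebra, with a Clifford algebra adjoined, has a crystal basis whose crystal is the limit of decomposition tableaux proposed by Salisbury and Scrimshaw. This crystal basis projects onto that of every irreducible polynomial representation, and the surviving elements are described by explicit inequalities. Without the Clifford algebra, no lattice in the upper half has this projection property.
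\end{abstract}

\maketitle

\section{Introduction}

For a symmetrizable Kac--Moody algebra, Kashiwara~\cite{K91} constructed a crystal basis of one half of the quantum group that governs all integrable highest weight modules at once. Its lattice maps onto the crystal lattice of each $V(\lambda)$, and the basis elements that survive form the crystal $B(\lambda)$. The survivors are singled out by one inequality for each simple root~\cite{K95}.

Parts of this picture have been carried over to Lie superalgebras. For $\gl(m|n)$, the polynomial representations were treated by Benkart, Kang, and Kashiwara~\cite{BKK00}. Jang, Kwon, and Uruno later constructed crystal bases of the negative half for $\gl(m|n)$~\cite{JKU22} and in the orthosymplectic case~\cite{JKU25}. For the queer superalgebra $\q(n)$, Grantcharov, Jung, Kang, Kashiwara, and Kim proved that the polynomial representations have crystal bases~\cite{GJKKK15} and realized the crystals as sets $\SDT(\lambda)$ of semistandard decomposition tableaux~\cite{GJKKK14}.

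Salisbury and Scrimshaw~\cite{SS} found that the crystals $\SDT(\lambda)$, aligned at their lowest weight elements, have a direct limit $\SDT(-\infty)$. They conjectured that it comes from a crystal basis of the upper half $U^+$ of $U_q\bigl(\q(n)\bigr)$ and of the corresponding Weyl modules, and they verified that the characters agree. They also recovered $\SDT(\lambda)$ from the limit when the $n$ entries of $\lambda$ are distinct, and they expected a modified tensor product rule to handle the other weights. To our knowledge, both problems have remained open.

The aim of this paper is to settle them. Since lowest weight spaces for $\q(n)$ are Clifford modules, we adjoin to $U^+$ a Clifford algebra $\cC$ on $n$ generators, and we define even and odd Kashiwara operators on the resulting algebra $\Uh = U^+ \otimes \cC$. We prove that these operators, applied to $\cC$, generate a crystal basis $\bigl(\cL(-\infty), B(-\infty)\bigr)$ with
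\[
B(-\infty) \cong \SDT(-\infty),
\]
and that this crystal basis is determined by its weight zero part. (See Theorem~\ref{thm:main}, and Corollary~\ref{cor:weyl} for Weyl modules.) Next, for \emph{every} irreducible polynomial representation, with lowest weight $\lambda$, we show that $\cL(-\infty)$ carries the lowest weight lattice onto the whole crystal lattice. An element $b \in B(-\infty)$ survives exactly when
\[
\varphi_i^*(b) \le \lambda_{i+1} - \lambda_i \qquad (1 \le i \le n-1),
\]
where $\varphi_i^*$ is an explicit statistic on two adjacent rows. (See Theorem~\ref{thm:projection}.) The combinatorial half of this statement supplies the modified rule asked for in~\cite{SS}. (See Theorem~\ref{thm:cut}.)

Our method takes the results of~\cite{GJKKK14,GJKKK15} as input. We show that in each fixed weight the Kashiwara operators of $V(\lambda)$ converge $q$-adically as $\lambda$ moves away from the walls, and that the crystal lattices are eventually constant. Arbitrary weights are then reached by tensoring with a large representation and projecting onto its lowest weight space. Both devices are adapted from Kashiwara's grand loop argument~\cite{K91}. The new points are the algebra $\Uh$, which acts on the Clifford extension of every module even when $\lambda$ has zero entries, and a uniform bound on the odd generators that keeps the limit lattice from degenerating.

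The Clifford algebra cannot be omitted. Already in weight $\alpha_1$, the lattice $\cL(-\infty)$ requires the generator
\[
q^{-1}\bigl(E_{\bon} - (1-q^2) E_1 c_2\bigr),
\]
where $c_2 \in \cC$. We prove that no lattice in $U^+$ itself projects onto the crystal lattice of $V(\lambda)$ for even one weight with $\lambda_2 - \lambda_1 \ge 2$. (See Proposition~\ref{prop:nogo}.) Thus, if one asks for compatibility with the polynomial representations, the conjecture holds for $\Uh$ and fails for $U^+$ taken literally.

\section{Background}
\label{sec:background}

Fix $n \ge 2$, and let $I_0 = \{1,\dots,n-1\}$ and $I = I_0 \sqcup \{\bon\}$. We write $\alpha_i = \epsilon_i - \epsilon_{i+1} \in \ZZ^n$ for the simple roots, $(a_{ij})$ for the Cartan matrix, $\Phi^+$ for the positive roots, and $Q^+ = \sum_i \ZZ_{\ge 0}\alpha_i$. Representations and crystals are indexed by their \emph{lowest} weights, which form the additive monoid
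\[
\Lambda = \{ \lambda \in \ZZ_{\ge 0}^n : \lambda_i < \lambda_{i+1} \text{ or } \lambda_i = \lambda_{i+1} = 0 \text{ for each } i \in I_0 \}.
\]
Let $\F = \CC((q))$ and $\A = \CC[[q]]$, and write $\overline{\cL} = \cL/q\cL$ for an $\A$-module $\cL$. Modules, lattices, and their decompositions are $\ZZ/2\ZZ$-graded, and tensor products obey the usual sign rule. Limits are taken in the $q$-adic topology.

\subsection{Semistandard decomposition tableaux}

A \defn{hook word} is a word $x_1 \ge \cdots \ge x_k < x_{k+1} < \cdots < x_N$, possibly empty. Subwords need not be consecutive, and every subword of a hook word is a hook word.

\begin{dfn}[{\cite{GJKKK14}}]
For $\lambda \in \Lambda$, the set $\SDT(\lambda)$ of \defn{semistandard decomposition tableaux} consists of the sequences $T = (w_1,\dots,w_n)$ of hook words in $1,\dots,n$ such that $w_j$ has length $\lambda_j$ and, for each $i \in I_0$, no hook subword of $w_i w_{i+1}$ is longer than $\lambda_{i+1}$.
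\end{dfn}

The words $w_j$ are the rows of a shifted tableau, with $w_n$ on top, and the weight of $T$ is its content. The first letter of $w_{i+1}$ exceeds every letter of $w_i$, since otherwise that letter of $w_i$ could be prefixed to $w_{i+1}$. Hence
\begin{equation}\label{eq:rowbound}
\text{every letter of $w_j$ is at most $j$.}
\end{equation}
In particular, $L^\lambda = (1^{\lambda_1},\dots,n^{\lambda_n})$ is the only element of weight $\lambda$, and all weights lie in $\lambda + Q^+$.

The crystal operators act on the word $w_1 w_2 \cdots w_n$. For $i \in I_0$, take the subword of letters $i$ and $i+1$ and repeatedly cancel adjacent pairs $(i,i+1)$, leaving $(i+1)^a i^b$. Then $e_i$ changes the last remaining $i+1$ to $i$, and $f_i$ changes the first remaining $i$ to $i+1$. Moreover $\varepsilon_i(T) = a$ and $\varphi_i(T) = b$. The operators $e_{\bon}$ and $f_{\bon}$ look at the last letter belonging to $\{1,2\}$: the first changes it from $2$ to $1$, and the second from $1$ to $2$. An operator that cannot act returns $\zero$. The reading word and the order of tensor factors are both reversed in~\cite{SS}, which gives the same crystal.

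\subsection{The quantum queer superalgebra}

Let $U = U_q\bigl(\q(n)\bigr)$ be the $\F$-superalgebra of \cite[Definition~1.1]{GJKKK15}. We denote its even generators $e_i, f_i, q^{\pm k_j}$ by $E_i, F_i, K_j^{\pm 1}$, and its odd generators by $E_{\bi}, F_{\bi}, K_{\bj}$. Thus $K_j u = q^{\beta_j} u K_j$ when $u$ has weight $\beta = (\beta_1,\dots,\beta_n)$. Put
\[
C_j = q^{-1} K_j K_{\bj}, \qquad H_i = K_i^{-1} K_{i+1}, \qquad D_i = q F_i H_i.
\]
In these terms, the defining relations that we need are
\begin{gather}
C_j C_k + C_k C_j = 2\delta_{jk}\,\frac{1 - K_j^4}{1 - q^4}, \qquad E_i E_{\bi} = E_{\bi} E_i, \label{eq:CC} \\
E_{\bi} = C_i E_i - q^2 E_i C_i = E_i C_{i+1} - q^2 C_{i+1} E_i, \qquad C_j E_i = E_i C_j \quad (j \ne i,i+1), \label{eq:CE} \\
D_i E_j = q^{-a_{ij}} E_j D_i + \delta_{ij}\,\frac{1 - H_i^2}{1 - q^2}, \label{eq:DE} \\
D_i E_{\bj} = q^{-a_{ij}} E_{\bj} D_i + \delta_{ij} \bigl(C_{i+1} - C_i H_i^2\bigr). \label{eq:DEbar}
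\end{gather}
Let $U^+$, $U^0$, and $U^-$ be generated by the $E$'s, $K$'s, and $F$'s of both parities, respectively. Equations~\eqref{eq:CC} and~\eqref{eq:CE} give
\[
C_i E_{\bi} + q^2 E_{\bi} C_i = E_i = E_{\bi} C_{i+1} + q^2 C_{i+1} E_{\bi}, \qquad C_j E_{\bi} = -E_{\bi} C_j \quad (j \ne i,i+1).
\]
By induction on the length of a monomial, for $u \in U^+_\beta$ of parity $|u|$ there is $r_j(u) \in U^+_\beta$ with
\begin{equation}\label{eq:Cu}
C_j u = (-1)^{|u|} q^{2\beta_j} u C_j + r_j(u).
\end{equation}

Multiplication is an isomorphism $U^- \otimes U^0 \otimes U^+ \to U$~\cite{GJKK10,GJKKK15}. The same holds for $U^+ \otimes U^0 \otimes U^-$, because the defining relations are preserved by the automorphism
\[
\omega\colon\ E_i \leftrightarrow F_i, \quad K_j \mapsto K_j^{-1}, \quad K_{\bj} \mapsto \sqrt{-1}\,K_{\bj}, \quad E_{\bi} \mapsto -\sqrt{-1}\,F_{\bi}, \quad F_{\bi} \mapsto -\sqrt{-1}\,E_{\bi}.
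\]
The PBW theorem (\cite{Ol92}; see also \cite[Proposition~5.8]{DW15}) gives
\begin{equation}\label{eq:PBW}
\ch U^+ = \prod_{\alpha \in \Phi^+} \frac{1 + e^\alpha}{1 - e^\alpha}.
\end{equation}
The comultiplication satisfies
\begin{equation}\label{eq:Delta}
\begin{gathered}
\Delta(E_i) = E_i \otimes H_i + 1 \otimes E_i, \qquad \Delta(D_i) = D_i \otimes H_i + 1 \otimes D_i, \\
\Delta(C_j) \in C_j \otimes K_j^2 + 1 \otimes C_j + \sum_{k<j} U_{\epsilon_k - \epsilon_j} \otimes U.
\end{gathered}
\end{equation}
The second line comes from Olshanski's formula $\Delta(L_{ab}) = \sum_{a \le c \le b} L_{ac} \otimes L_{cb}$~\cite{Ol92}. Indeed, his generator $L_{ab}$ has weight $\epsilon_{|b|} - \epsilon_{|a|}$, and we have $L_{jj} = K_j = L_{-j,-j}^{-1}$ and $L_{-j,j} = -(q-q^{-1})K_{\bj}$ by \cite[Section~2]{GJKK10}.

\subsection{Crystal bases}

By a \defn{polynomial representation} we mean an object of the semisimple tensor category $\mathcal{O}^{\ge 0}_{\mathrm{int}}$ of~\cite{GJKKK15}. These are the finite-dimensional weight modules with weights in $\ZZ^n_{\ge 0}$ on which $C_j$ kills the $\mu$-weight space whenever $\mu_j = 0$. Up to parity change, there is one irreducible object $V(\lambda)$ with lowest weight $\lambda$ for each $\lambda \in \Lambda$, and there are no others.

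Let $v$ be a vector of weight $\mu$ in a polynomial representation with $D_i v = 0$, and put $d = \mu_{i+1} - \mu_i$. Write $E_i^{(k)} = E_i^k/[k]!$ and $E_i^{(-1)} = 0$. The even \defn{Kashiwara operators} are the linear maps determined by
\begin{equation}\label{eq:even}
\te_i\bigl(E_i^{(k)} v\bigr) = E_i^{(k+1)} v, \qquad \tf_i\bigl(E_i^{(k)} v\bigr) = E_i^{(k-1)} v
\end{equation}
for $0 \le k \le d$. The odd Kashiwara operators of \cite[Section~2]{GJKKK15} are, in our notation,
\begin{equation}\label{eq:odd}
\tk_{\bon} = C_1, \qquad \te_{\bon} = C_1 E_1 - E_1 C_1, \qquad \tf_{\bon} = D_1 C_1 - C_1 D_1.
\end{equation}

The next definition is that of~\cite{GJKKK15}, except that we allow infinite crystals with arbitrary weights. In any crystal, $f_i b = b'$ if and only if $e_i b' = b$.

\begin{dfn}\label{dfn:basis}
Let $M$ be a weight-graded $\F$-superspace with finite-dimensional weight spaces, equipped with operators $\tk_{\bon}$ and $\te_i, \tf_i$ for $i \in I$. A \defn{crystal basis} of $M$ is a triple $\bigl(\cL, B, (l_b)_{b \in B}\bigr)$ such that
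\begin{enumerate}
\item $\cL$ is a direct sum of $\A$-lattices in the weight spaces and is stable under the operators;
\item $B$ is a crystal and $\overline{\cL} = \bigoplus_{b \in B} l_b$, where $l_b$ is nonzero, has weight $\wt(b)$, and is stable under $\tk_{\bon}$;
\item for $i \in I$, the operator $\te_i$ kills $l_b$ if $e_i b = \zero$ and induces an isomorphism $l_b \to l_{e_i b}$ otherwise, and likewise for $\tf_i$.
\end{enumerate}
\end{dfn}

A \defn{module of type $\lambda$} is a direct sum $V$ of copies of $V(\lambda)$ and its parity change, together with a crystal basis whose crystal is $\SDT(\lambda)$.

\begin{thm}[{\cite[Theorems~2.7 and~4.6, Corollary~4.7]{GJKKK15}, \cite[Theorem~2.5]{GJKKK14}}]
\label{thm:known}
\leavevmode
\begin{enumerate}
\item \label{item:exist} The module $V(\lambda)$ has a crystal basis $\bigl(\cL(\lambda), \SDT(\lambda), (l_T(\lambda))\bigr)$, and $\SDT(\lambda)$ is connected.
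\item \label{item:tensor} Crystal bases of two polynomial representations give a crystal basis of their tensor product, with lattice $\cL \otimes \cL'$ and subspaces $l_b \otimes l_{b'}$. On $b \otimes b'$, the operator $f_i$ with $i \in I_0$ acts on $b'$ if $\varphi_i(b) \le \varepsilon_i(b')$, and $f_{\bon}$ acts on $b'$ if the first two coordinates of $\wt(b')$ are not both zero. Otherwise they act on $b$.
\item \label{item:decomp} A polynomial representation with a crystal basis is a direct sum of modules of various types, one for each connected component of its crystal, compatibly with the lattice and the subspaces $l_b$.
\end{enumerate}
\end{thm}

Let $V$ be a module of type $\lambda$ with lattice $\cL$. Then $V = U^+ V_\lambda$ by the triangular decomposition, and every $l_T$ has dimension $\dim V_\lambda$ by connectedness. As usual, $\cL$ is spanned by the vectors $E_i^{(k)} v$ with $v \in \cL \cap \ker D_i$. With $d$ as above,
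\[
E_i E_i^{(k)} v = [k+1]\, E_i^{(k+1)} v, \qquad D_i E_i^{(k)} v = q^{1-k}\,\frac{1 - q^{2(d-k+1)}}{1 - q^2}\, E_i^{(k-1)} v.
\]
Hence, if $r$ is the coefficient of $\alpha_i$ in $\beta \in Q^+$, then
\begin{equation}\label{eq:poles}
E_i \cL_{\lambda+\beta} \subseteq q^{-r} \cL, \qquad D_i \cL_{\lambda+\beta} \subseteq q^{1-r} \cL.
\end{equation}

\section{Main results}
\label{sec:results}

We begin by locating every $\SDT(\lambda)$ inside $\SDT(-\infty)$. We then introduce $\Uh$ and its Kashiwara operators and construct its crystal basis. The last two subsections treat the projections to polynomial representations and the need for the Clifford algebra.

\subsection{Cutting $\SDT(\lambda)$ out of the limit}

\begin{dfn}
A \defn{$j$-tail} is a hook word in $1,\dots,j$ that does not begin with $j$. Let $\B$ be the set of sequences $b = (u_1,\dots,u_n)$ in which $u_j$ is a $j$-tail; thus $u_1$ is empty. Let $\wt(b)$ be the sum of $\epsilon_a - \epsilon_j$ over all $j$ and all letters $a$ of $u_j$. For $i \in I_0$, set
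\[
\varphi_i^*(b) = \max\{\, |s| : s \text{ is a subword of } u_i u_{i+1} \text{ and an $(i+1)$-tail} \,\} - |u_i|,
\]
where $|s|$ is the length of $s$.
\end{dfn}

In a $j$-tail, the letter $j$ can occur only in the last position. By~\eqref{eq:rowbound}, the rows of $T \in \SDT(\lambda)$ are uniquely of the form $w_j = j^{a_j} u_j$ with $u_j$ a $j$-tail. We put $\tail(T) = (u_1,\dots,u_n)$, so that $T$ has weight $\lambda + \wt\bigl(\tail(T)\bigr)$.

\begin{prop}\label{prop:tails}
For every $\lambda \in \Lambda$, the map $\tail$ is a bijection from $\SDT(\lambda)$ onto
\[
\B^\lambda = \{ b \in \B : \varphi_i^*(b) \le \lambda_{i+1} - \lambda_i \text{ for all } i \in I_0 \}.
\]
\end{prop}

\begin{proof}
Injectivity is clear. Taking $s = u_{i+1}$ shows that $\varphi_i^*(b) \ge |u_{i+1}| - |u_i|$, so every $b \in \B^\lambda$ has $|u_j| \le \lambda_j$ for all $j$. We may therefore fix $b$ with all $a_j = \lambda_j - |u_j|$ nonnegative and form the hook words $w_j = j^{a_j} u_j$. Put $h = \varphi_i^*(b) + |u_i|$. We must show that all hook subwords of $w_i w_{i+1}$ have length at most $\lambda_{i+1}$ if and only if $a_i + h \le \lambda_{i+1}$.

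If $s$ attains the maximum $h$, then $i^{a_i} s$ is a hook subword of length $a_i + h$. This proves one direction. Conversely, assume $a_i + h \le \lambda_{i+1}$, and let $t$ be a hook subword. We may assume that $t$ meets $w_i$. Then $\lambda_i > 0$, and $t$ is an $(i+1)$-tail. If $t$ uses one of the first $a_{i+1}$ letters of $w_{i+1}$, then it uses no other letter of $w_{i+1}$, so $|t| \le \lambda_i + 1 \le \lambda_{i+1}$. Otherwise $t = i^a s$, where $a \le a_i$ and $s$ is a hook subword of $u_i u_{i+1}$. Either $s$ is the single letter $i+1$, and again $|t| \le \lambda_i + 1$, or $s$ is an $(i+1)$-tail, and $|t| \le a_i + h$.
\end{proof}

For $T \in \SDT(\lambda)$ and $\nu \in \Lambda$, let $T^\nu$ be obtained by prefixing $j^{\nu_j}$ to each $w_j$, and put $\zero^\nu = \zero$. The tails do not change, so $T^\nu \in \SDT(\lambda+\nu)$ by Proposition~\ref{prop:tails}. These are the embeddings of \cite[Lemma~3.12]{SS}. We need that lemma in the following form.

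\begin{lemma}\label{lem:pad}
We have $f_i(T^\nu) = (f_i T)^\nu$ for all $i \in I$. If $T$ contains a $1$ or a $2$, then also $e_{\bon}(T^\nu) = (e_{\bon} T)^\nu$.
\end{lemma}

\begin{proof}
Let $i \in I_0$. By~\eqref{eq:rowbound}, the subwords of $T$ and $T^\nu$ in the letters $i$ and $i+1$ are
\[
i^p z \qquad \text{and} \qquad i^{p+\nu_i} (i+1)^{\nu_{i+1}} z,
\]
where $i^p$ comes from $w_i$ and $z$ from the later rows. Suppose $z$ cancels down to $(i+1)^a i^b$. Then $p \le a$, since otherwise $f_i$ would create an $i+1$ in $w_i$, contrary to~\eqref{eq:rowbound}. Hence also $p + \nu_i \le a + \nu_{i+1}$. In both words the uncanceled letters $i$ are thus the same $b$ letters of $z$.

If $T$ contains a $1$ or a $2$, then the last such letter lies outside $w_1$, because $w_2$ is nonempty whenever $w_1$ is. It is therefore still the last one in $T^\nu$. If $T$ contains neither, then these letters form the subword $1^{\nu_1} 2^{\nu_2}$ of $T^\nu$, and $f_{\bon}$ kills both tableaux.
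\end{proof}

Every element of $\B$ lies in $\B^\lambda$ once all differences $\lambda_{i+1} - \lambda_i$ are large. By Lemma~\ref{lem:pad}, the operators $f_i$ and the functions $\varphi_i$ descend to $\B$. We let $e_i$ be the partial inverse of $f_i$ and set $\varepsilon_i(b) = \varphi_i(b) - \wt(b)_i + \wt(b)_{i+1}$. Then $\B$ is the direct limit studied in \cite[Theorem~3.14]{SS}, and we write $\SDT(-\infty) = \B$. It is connected, and the sequence $L^{-\infty}$ of empty words is its only element of weight $0$.

\begin{thm}\label{thm:cut}
Let $\lambda \in \Lambda$ be arbitrary. The map $\tail$ identifies $\SDT(\lambda)$ with the full subgraph of $\SDT(-\infty)$ on $\B^\lambda$, and $\B^\lambda \sqcup \{\zero\}$ is closed under every $f_i$. Moreover, for $b \in \B^\lambda$ and $\mu = \lambda + \wt(b)$, the raising operators of $\SDT(\lambda)$ are
\[
b \longmapsto \begin{cases} e_i b & \text{if } \varphi_i(b) > \mu_i - \mu_{i+1}, \\ \zero & \text{otherwise}, \end{cases}
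\quad (i \in I_0),
\qquad
b \longmapsto \begin{cases} e_{\bon} b & \text{if } \mu_1 + \mu_2 > 0, \\ \zero & \text{otherwise}. \end{cases}
\]
Consequently, these operators and the $f_i$ generate $\SDT(\lambda)$ from $L^{-\infty}$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:tails} and Lemma~\ref{lem:pad}. Let $b = \tail(T)$. For $i \in I_0$ we have $\varepsilon_i(T) = \varphi_i(b) - \mu_i + \mu_{i+1}$, which gives the first rule. The tableau $T$ contains a $1$ or a $2$ exactly when $\mu_1 + \mu_2 > 0$, so Lemma~\ref{lem:pad} gives the second. Finally, $\SDT(\lambda)$ is connected.
\end{proof}

The first rule is the usual truncation from the $\gl(n)$ theory, which is the one used in \cite[Theorem~3.21]{SS}. The second is the modification that is needed in general. From now on we identify $\SDT(\lambda)$ with $\B^\lambda$.

\begin{ex}
Let $n = 3$. For $\lambda = (0,0,1)$, the inequalities force $u_2 = \varnothing$ and $u_3 \in \{\varnothing, 2, 1\}$, which is the crystal of the vector representation. For $\lambda = (0,1,3)$, they force $u_2 \in \{\varnothing, 1\}$. Either choice allows the nine $3$-tails of length at most $2$, and $u_2 = 1$ also allows $u_3 \in \{211, 212, 213, 221, 222, 223\}$. These are the $24$ elements of $\SDT(\lambda)$.
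\end{ex}

\begin{remark}
It is suggested in~\cite{SS} that a similar rule might produce the duals of the crystals $\SDT(\lambda)$, in which the arrows are reversed. In general this cannot be done by deleting arrows and taking the component of $L^{-\infty}$. Indeed, $e_1 L^{-\infty} = e_{\bon} L^{-\infty}$, whereas for $\lambda = (0,\dots,0,2)$ the highest weight element $11$ satisfies $f_1(11) = 21$ and $f_{\bon}(11) = 12$.
\end{remark}

The tails also give a short proof of the character identity in \cite[Proposition~3.15]{SS}.

\begin{lemma}\label{lem:char}
The number of elements of weight $\beta$ in $\SDT(-\infty)$ is $\dim U^+_\beta$.
\end{lemma}

\begin{proof}
Fix a multiset of letters less than $j$ with $s \ge 1$ distinct values. It is the content of $2^{s-1}$ hook words, since each nonminimal value appears in the increasing part once or not at all. Each of these words may or may not be followed by $j$, giving $2^s$ tails. Thus the $j$-tails have generating function $\prod_{a<j} (1+x_a)/(1-x_a)$ with $x_a = e^{\epsilon_a - \epsilon_j}$. Now compare with~\eqref{eq:PBW}.
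\end{proof}

\subsection{The extended upper half}

Let $\Cl$ be the $\F$-superalgebra with odd generators $\gamma_1,\dots,\gamma_n$ and relations $\gamma_j\gamma_k + \gamma_k\gamma_j = 2\delta_{jk}/(1-q^4)$. In $\Cl \otimes U$, put
\[
c_j = \gamma_j \otimes K_j^2 + 1 \otimes C_j.
\]
By~\eqref{eq:CC}, the $c_j$ satisfy the same relations as the $\gamma_j$. As $\Cl$ is a simple superalgebra, they generate a copy $\cC$ of $\Cl$. Let $\Cl_\A$ and $\cC_\A$ be the $\A$-subalgebras generated by the $\gamma_j$ and by the $c_j$. We identify $U^+$ with $1 \otimes U^+$. Equation~\eqref{eq:Cu} then gives
\begin{equation}\label{eq:cu}
c_j u = (-1)^{|u|} q^{2\beta_j} u c_j + r_j(u) \qquad (u \in U^+_\beta).
\end{equation}

\begin{dfn}
The \defn{extended upper half} is the subalgebra $\Uh = U^+ \cC$ of $\Cl \otimes U$.
\end{dfn}

By the triangular decomposition, $\Uh \cong U^+ \otimes \cC$ as a vector space. For every $U$-module $V$, the algebra $\Uh$ acts on $\Cl \otimes V$, with $U^+$ acting through the second factor. For a finite-dimensional $\cC$-module $X$, we set
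\[
M(X) = \Uh \otimes_{\cC} X = \bigoplus_{\beta \in Q^+} U^+_\beta \otimes X.
\]
We will obtain $M(X)$ as a limit of polynomial representations. The following lemma is the lowest weight counterpart of a statement about highest weight spaces in~\cite{GJKKK15}.

\begin{lemma}\label{lem:lowest}
If $V$ is a module of type $\lambda$ with lattice $\cL$, then $C_j \cL_\lambda \subseteq \cL_\lambda$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mu$ be a permutation of $\lambda$ with $d = \mu_{i+1} - \mu_i > 0$, and let $v \in V_\mu$. Since $\mu$ is extremal, $D_i V_\mu = 0$. By~\eqref{eq:DE} and~\eqref{eq:DEbar}, the vector
\[
y = \frac{1-q^{2d}}{1-q^2}\, E_{\bi} v - E_i \bigl(C_{i+1} - q^{2d} C_i\bigr) v
\]
is killed by $D_i$. Its $\mathfrak{sl}_2$-weight is $2-d$, so $E_i^{d-1} y = 0$. Using~\eqref{eq:CC} and~\eqref{eq:CE}, we obtain
\begin{equation}\label{eq:conj}
C_i E_i^d v = q^{2d} E_i^d C_i v + \frac{1-q^{2d}}{1-q^2}\, E_i^{d-1} E_{\bi} v = E_i^d C_{i+1} v.
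\end{equation}

If $\lambda_j = 0$, then $C_j V_\lambda = 0$. Otherwise $d_i = \lambda_j - \lambda_i$ is positive for all $i < j$. Applying~\eqref{eq:conj} for $i = j-1,\dots,1$ in turn shows that, on $V_\lambda$,
\[
C_j = \tf_{j-1}^{\,d_{j-1}} \cdots \tf_1^{\,d_1}\; \tk_{\bon}\; \te_1^{\,d_1} \cdots \te_{j-1}^{\,d_{j-1}}. \qedhere
\]
\end{proof}

\begin{dfn}
Let $X \ne 0$ be a finite-dimensional $\cC$-module with a $\cC_\A$-stable lattice $X_\A$. An \defn{approximating sequence} for $(X, X_\A)$ is a sequence of modules $V^m$ of types $\lambda^m$, with lattices $\cL^m$ and subspaces $l_b^m$, together with identifications $V^m_{\lambda^m} = X$ such that
\begin{enumerate}
\item $\cL^m_{\lambda^m} = X_\A$ for all $m$;
\item $\lambda^m_{i+1} - \lambda^m_i \to \infty$ for all $i \in I_0$;
\item the action of $C_j$ on $V^m_{\lambda^m}$ converges to the action of $c_j$ on $X$ for all $j$.
\end{enumerate}
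\end{dfn}

\begin{lemma}\label{lem:regular}
There is an approximating sequence for $(\cC, \cC_\A)$ in which $C_j$ acts on the lowest weight space as left multiplication by $(1 - q^{4\lambda_j^m})^{1/2} c_j$.
\end{lemma}

\begin{proof}
Take $\lambda = \lambda^m = (m, 2m, \dots, nm)$. By~\eqref{eq:CC}, letting $c_j$ act as $(1 - q^{4\lambda_j})^{-1/2} C_j$ makes $V(\lambda)_\lambda$ a $\cC$-module. It is simple because $V(\lambda)$ is, and $\cL(\lambda)_\lambda$ is $\cC_\A$-stable by Lemma~\ref{lem:lowest}.

Rescaling the $c_j$ by $(1-q^4)^{1/2}$ gives $\cC_\A \cong \A \otimes_{\CC} \overline{\cC_\A}$. The complex Clifford superalgebra $\overline{\cC_\A}$ is semisimple and has one simple module up to parity change. An equivariant splitting of the reduction map therefore gives $\cL(\lambda)_\lambda \cong \A \otimes_{\CC} S$ with $S$ simple. Hence $\cC_\A$ is a direct sum of copies of $\cL(\lambda)_\lambda$ and its parity change. Let $V^m$ be the corresponding direct sum of copies of $V(\lambda)$ and its parity change, with $\cL^m$ and each $l_b^m$ the direct sums of the copies of $\cL(\lambda)$ and $l_b(\lambda)$.
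\end{proof}

\subsection{Kashiwara operators in the limit}

Fix an approximating sequence for $(X, X_\A)$. The map $u \otimes x \mapsto ux$ is a surjection
\begin{equation}\label{eq:identify}
M(X)_\beta \longrightarrow V^m_{\lambda^m + \beta}.
\end{equation}
For fixed $\beta$ and large $m$, the set $\SDT(\lambda^m)$ contains all elements of $\SDT(-\infty)$ of weight $\beta$. Each $l^m_b$ has dimension $\dim X$, so~\eqref{eq:identify} is then bijective by Lemma~\ref{lem:char}. We use it to identify the two spaces. A weight-homogeneous operator $P$ on $V^m$ thus becomes an operator $P^m$ on $M(X)_\beta$ for large $m$. Here and below, how large $m$ must be depends on $\beta$. The actions of $E_i$ and $E_{\bi}$ do not depend on $m$.

\begin{prop}\label{prop:derivation}
For $i \in I_0$, there is a unique linear operator $\partial_i$ on $\Uh$ such that $\partial_i \cC = 0$ and
\begin{equation}\label{eq:partial}
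\partial_i(E_j x) = q^{-a_{ij}} E_j \partial_i x + \frac{\delta_{ij}}{1-q^2}\, x,
\qquad
\partial_i(E_{\bj} x) = q^{-a_{ij}} E_{\bj} \partial_i x + \delta_{ij}\, c_{i+1} x.
\end{equation}
It commutes with right multiplication by $\cC$, and so acts on every $M(X)$. For every approximating sequence, $C_j^m \to c_j$ and $D_i^m \to \partial_i$ on each $M(X)_\beta$.
\end{prop}

\begin{proof}
Comparing~\eqref{eq:Cu} with~\eqref{eq:cu} gives $C_j^m \to c_j$. On $M(X)_\beta$, the operator $H_i^m$ is a scalar that tends to $0$. We have $D_i^m X = 0$, and for $\beta \ne 0$ the space $M(X)_\beta$ is spanned by the vectors $E_j x$ and $E_{\bj} x$ with $x \in M(X)_{\beta-\alpha_j}$. By~\eqref{eq:DE}, \eqref{eq:DEbar}, and induction on the height of $\beta$, the operators $D_i^m$ converge. Their limit kills $X$ and satisfies~\eqref{eq:partial}, and the same induction shows that these two properties determine it.

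Taking the sequence of Lemma~\ref{lem:regular} proves that $\partial_i$ exists on $M(\cC) = \Uh$. The identity $\partial_i(xc) = (\partial_i x)c$ for $c \in \cC$ follows from~\eqref{eq:partial} by induction. For general $X$, the limit equals $\partial_i \otimes 1$ by uniqueness.
\end{proof}

The operators $E_i$ and $(1-q^2)\partial_i$ satisfy the $q$-boson relation, and $\partial_i$ is locally nilpotent. As in \cite[Section~3]{K91}, every element of $M(X)$ is therefore uniquely a finite sum $\sum_{k \ge 0} E_i^{(k)} v_k$ with $\partial_i v_k = 0$. The operator $\partial_i E_i$ multiplies the $k$-th summand by $q^{-k}[k+1]/(1-q^2)$, so it is invertible.

\begin{dfn}
The \defn{Kashiwara operators} on $\Uh$ and on $M(X)$ are defined as follows. For $i \in I_0$, the operators $\te_i$ and $\tf_i$ are given by~\eqref{eq:even} for all $v \in \ker \partial_i$ and $k \ge 0$. With $c_1$ and $E_1$ acting on the left, the odd operators are
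\[
\tk_{\bon} = c_1, \qquad \te_{\bon} = c_1 E_1 - E_1 c_1, \qquad \tf_{\bon} = \partial_1 c_1 - c_1 \partial_1.
\]
\end{dfn}

On $\Uh$ these operators commute with right multiplication by $\cC$, and on $M(X) = \Uh \otimes_\cC X$ they act through the first factor.

\begin{lemma}\label{lem:converge}
For every approximating sequence, the Kashiwara operators of $V^m$ converge on each $M(X)_\beta$ to those of $M(X)$.
\end{lemma}

\begin{proof}
For the odd operators, this follows from~\eqref{eq:odd} and Proposition~\ref{prop:derivation}. Let $i \in I_0$. On any given weight space, $D_i^m E_i$ is invertible for large $m$, and $S_m = (D_i^m E_i)^{-1} D_i^m$ converges to $(\partial_i E_i)^{-1} \partial_i$. For $x \in M(X)_\beta$, put
\[
v_k^m = [k]!\, (1 - E_i S_m)\, S_m^k\, x.
\]
These vectors lie in $\ker D_i^m$ and vanish when $k$ exceeds the height of $\beta$. The sum $\sum_k E_i^{(k)} v_k^m$ telescopes to $x$. Hence $v_k^m$ converges to the component $v_k \in \ker\partial_i$ of $x$. Since $\lambda^m_{i+1} - \lambda^m_i \to \infty$, the restriction $k \le d$ in~\eqref{eq:even} holds for all these terms when $m$ is large. The claim follows.
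\end{proof}

\subsection{The crystal basis $B(-\infty)$}

For each $b \in \SDT(-\infty)$, choose any path from $L^{-\infty}$ to $b$ in the crystal graph; it may traverse arrows in either direction. Let $P_b$ be the corresponding product of operators $\te_i$ and $\tf_i$ with $i \in I$, taking the empty path for $b = L^{-\infty}$. Put
\[
G_b = P_b(1) \in \Uh.
\]
Then $P_b x = G_b \otimes x$ in $M(X)$ for all $x \in X$.

\begin{prop}\label{prop:stable}
Fix an approximating sequence for $(X, X_\A)$ and a weight $\beta \in Q^+$. For all large $m$, we have
\[
\cL^m_{\lambda^m+\beta} = \bigoplus_{\wt(b) = \beta} G_b \otimes X_\A,
\]
and $x \mapsto G_b \otimes x$ induces an isomorphism $\overline{X_\A} \to l_b^m$ for each $b$ of weight $\beta$.
\end{prop}

\begin{proof}
Define linear maps $\Psi_m, \Psi \colon \bigoplus_{\wt(b) = \beta} X \to M(X)_\beta$ by
\[
\Psi_m\bigl((x_b)\bigr) = \sum_b P_b^m x_b, \qquad \Psi\bigl((x_b)\bigr) = \sum_b G_b \otimes x_b.
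\]
By Lemma~\ref{lem:converge}, $\Psi_m \to \Psi$. For large $m$, the finitely many paths involved lie in $\SDT(\lambda^m)$, so $P_b^m$ induces an isomorphism $\overline{X_\A} \to l_b^m$. By Nakayama's lemma, $\Psi_m$ maps $\bigoplus_b X_\A$ isomorphically onto $\cL^m_{\lambda^m+\beta}$.

We claim that $\Psi$ is invertible. Call a weight-homogeneous element $u \in U$ \emph{bounded} if, for each $\beta' \in Q^+$, there is an $N$ such that $q^N u \cL^m_{\lambda^m+\beta'} \subseteq \cL^m$ for all large $m$. Products and homogeneous linear combinations of bounded elements are bounded. The elements $C_1$ and $H_i$ are bounded, and so are $E_i$ and $D_i$ by~\eqref{eq:poles}. Equations~\eqref{eq:CE} and~\eqref{eq:DEbar} give
\[
E_{\bi} = C_i E_i - q^2 E_i C_i, \qquad C_{i+1} = D_i E_{\bi} - q^{-2} E_{\bi} D_i + C_i H_i^2.
\]
By induction on $i$, every $E_{\bi}$ is bounded, and hence so is every element of $U^+_\beta$. Now fix a basis of $M(X)_\beta = U^+_\beta \otimes X$ and an $\A$-basis of $X_\A$. There is an $N$ such that $q^N$ times each basis vector of $M(X)_\beta$ lies in $\cL^m$ for all large $m$. In other words, the matrix of $q^N \Psi_m^{-1}$ has entries in $\A$. The $q$-adic valuations of $\det \Psi_m$ are therefore bounded above, and $\det \Psi \ne 0$.

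It follows that $\Psi^{-1} \Psi_m \to 1$. For large $m$, this map is thus an automorphism of $\bigoplus_b X_\A$ congruent to the identity modulo $q$. Both assertions now pass from $\Psi_m$ to $\Psi$.
\end{proof}

\begin{dfn}
Let $\cL(-\infty)$ be the smallest $\A$-submodule of $\Uh$ that contains $\cC_\A$ and is stable under the Kashiwara operators. Let $B(-\infty)$ be the set of nonzero subspaces $P\bigl(\overline{\cC_\A}\bigr)$ of $\overline{\cL(-\infty)}$, where $P$ runs over all products of Kashiwara operators.
\end{dfn}

\begin{thm}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item The elements $G_b$, for $b \in \SDT(-\infty)$, form a basis of $\Uh$ as a right $\cC$-module and of $\cL(-\infty)$ as a right $\cC_\A$-module.
\item Let $l_b \subseteq \overline{\cL(-\infty)}$ be the image of $G_b \cC_\A$. Then $b \mapsto l_b$ is a bijection $\SDT(-\infty) \to B(-\infty)$ that is independent of the chosen paths, and
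\[
\bigl(\cL(-\infty),\ \SDT(-\infty),\ (l_b)\bigr)
\]
is a crystal basis of $\Uh$.
\item This is the only crystal basis of $\Uh$ whose lattice has weight zero part $\cC_\A$ and whose crystal has one element of weight zero.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:stable} to the sequence of Lemma~\ref{lem:regular}. It shows that the $G_b$ form a right $\cC$-basis of $\Uh$. Put $\cL = \bigoplus_b G_b \cC_\A$, and for now let $l_b$ be the image of $G_b\cC_\A$ in $\overline{\cL}$.

Fix $\beta$ and take $m$ large. In the weights $\beta$ and $\beta \pm \alpha_i$, we have $\cL = \cL^m$ and $l_b = l_b^m$, and $\SDT(\lambda^m)$ contains all elements of $\SDT(-\infty)$ of these weights. By Theorem~\ref{thm:cut}, the operators of the two crystals agree on elements of weight $\beta$. By Lemma~\ref{lem:converge}, $(P - P^m)\cL_\beta \subseteq q\cL$ for each Kashiwara operator $P$. Thus $P\cL_\beta \subseteq \cL$, and $P$ and $P^m$ induce the same map on $\overline{\cL_\beta}$. The axioms of Definition~\ref{dfn:basis} for $\bigl(\cL, \SDT(-\infty), (l_b)\bigr)$ therefore follow from those for $V^m$.

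Since $\cL$ is stable and $G_b\cC_\A = P_b\cC_\A$, we have $\cL = \cL(-\infty)$. By the axioms, a product of Kashiwara operators sends $l_{L^{-\infty}} = \overline{\cC_\A}$ either to zero or onto $l_b$, where $b$ is the end of the corresponding path. Here $\tk_{\bon}$ acts invertibly on each $l_b$ because $c_1^2 \equiv 1 \pmod q$. This proves (1) and (2).

For (3), let $\bigl(\cL', B', (l'_{b'})\bigr)$ be another such crystal basis, so that $\cL \subseteq \cL'$. If the inclusion is strict, there is a weight vector $z \in \cL \cap q\cL'$ with $z \notin q\cL$. Choose $b$ such that the class of $z$ has a nonzero component in $l_b$, and let $R$ be the product of Kashiwara operators along a path from $b$ to $L^{-\infty}$. Then $R$ maps $l_b$ isomorphically onto $\overline{\cC_\A}$. It kills every other $l_{b''}$ of the same weight, since the crystal operators are injective where nonzero and $L^{-\infty}$ is the only element of weight $0$. Hence $Rz \notin q\cC_\A$, contradicting $Rz \in q\cL'_0 = q\cC_\A$. So $\cL' = \cL$. Finally, each $l_b = P_b\bigl(\overline{\cC_\A}\bigr)$ is one of the subspaces $l'_{b'}$, and the $l_b$ already span $\overline{\cL}$.
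\end{proof}

Let $Y \neq 0$ be a finite-dimensional $U^0$-module of weight $\lambda \in \ZZ^n$, on which we let $F_i$ and $F_{\bi}$ act by zero. Put $W(Y) = U \otimes_{U^0 U^-} Y$. For simple $Y$, these are the lowest weight forms of the \defn{Weyl modules} of \cite[Section~4]{GJKK10}.

\begin{cor}\label{cor:weyl}
There is an isomorphism of $\Uh$-modules $\Cl \otimes W(Y) \cong M(\Cl \otimes Y)$. With the resulting Kashiwara operators, $\Cl \otimes W(Y)$ has a crystal basis whose crystal is $\SDT(-\infty)$ with the weights shifted by $\lambda$.
\end{cor}

\begin{proof}
The weight $\lambda$ space $X = \Cl \otimes Y$ is a $\cC$-module. Since $W(Y) = U^+ \otimes Y$, the action map $M(X) = U^+ \otimes \Cl \otimes Y \to \Cl \otimes W(Y)$ is the signed exchange of the first two factors, so it is bijective. Choose a $\cC_\A$-stable lattice $X_\A$. By Theorem~\ref{thm:main}, the lattice $\bigoplus_b G_b \otimes X_\A$ and the reductions of its summands form a crystal basis.
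\end{proof}

\begin{remark}
The conjecture in~\cite{SS} is phrased with contragredient duals of highest weight Weyl modules. The highest weight modules are the twists of the $W(Y)$ by $\omega$, so their duals have the graded duals of the $W(Y)$ as underlying spaces. The axioms of Definition~\ref{dfn:basis} pass to graded duals with the same crystal: take the dual lattice and decomposition, and use the transposes of $\tk_{\bon}, \tf_i, \te_i$ as $\tk_{\bon}, \te_i, \tf_i$. Thus Corollary~\ref{cor:weyl} also holds in that form.
\end{remark}

\subsection{Projecting onto the polynomial representations}

Fix any $\lambda \in \Lambda$. In this subsection we write $V = V(\lambda)$ and
\[
X = \Cl \otimes V_\lambda, \qquad X_\A = \Cl_\A \otimes \cL(\lambda)_\lambda.
\]
The lattice $X_\A$ is $\cC_\A$-stable by Lemma~\ref{lem:lowest}. We first consider the action of $\Uh$ on $\Cl \otimes V$, and then remove the factor $\Cl$.

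\begin{prop}\label{prop:extended}
We have $\cL(-\infty) X_\A = \Cl_\A \otimes \cL(\lambda)$. Modulo $q$, the element $G_b$ maps $\overline{X_\A}$ isomorphically onto $\overline{\Cl_\A} \otimes l_b(\lambda)$ if $b \in \SDT(\lambda)$, and it kills $\overline{X_\A}$ otherwise.
\end{prop}

\begin{proof}
Let $V^m$ be the sequence of Lemma~\ref{lem:regular}. Denote its type by $\nu = \nu^m$, and identify $V^m_\nu = \cC$ with $\Cl$ through $c_j \mapsto \gamma_j$. Let
\[
\pr \colon V^m \otimes V \longrightarrow V^m_\nu \otimes V = \Cl \otimes V
\]
be the projection along the other weight spaces of $V^m$. All weights of $V^m$ lie in $\nu + Q^+$, so~\eqref{eq:Delta} gives
\begin{equation}\label{eq:pr}
\pr \circ E_i = (1 \otimes E_i) \circ \pr, \qquad
\pr \circ C_j = \bigl( (1-q^{4\nu_j})^{1/2} \gamma_j \otimes K_j^2 + 1 \otimes C_j \bigr) \circ \pr.
\end{equation}
Since $K_i^2 E_i = q^2 E_i K_i^2$, Equation~\eqref{eq:CE} yields $\pr \circ E_{\bi} = (1 \otimes E_{\bi}) \circ \pr$. Thus $\pr$ commutes with $U^+$.

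By Theorem~\ref{thm:known}, the component of $L^\nu \otimes L^\lambda$ is the crystal of a summand $N^m$ of $V^m \otimes V$. Because $\nu + \lambda$ is the lowest weight of the tensor product, $N^m$ has type $\nu + \lambda$, and its lowest weight space is $X$ with lattice $X_\A$. By~\eqref{eq:pr}, the $N^m$ form an approximating sequence for $(X, X_\A)$. As $\pr$ commutes with $U^+$ and fixes $X$, the composite
\[
M(X) \longrightarrow N^m \xrightarrow{\ \pr\ } \Cl \otimes V
\]
is the action map. In particular, it sends $G_b \otimes x$ to $G_b x$.

If $T \in \SDT(\lambda)$ and $f_i T \ne \zero$, then $f_i(L^\nu \otimes T) = L^\nu \otimes f_i T$. For $i \in I_0$ this holds because $\varphi_i(L^\nu) = 0$, and for $i = \bon$ because $T$ contains a $1$. So the maps $T \mapsto L^\nu \otimes T$ and $T \mapsto T^\nu$ both preserve arrows. Since $\SDT(\lambda)$ is connected, the identification of $\SDT(\nu+\lambda)$ with the crystal of $N^m$ sends $T^\nu$ to $L^\nu \otimes T$. This accounts for all elements of the tensor product with first factor $L^\nu$.

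Now fix $b$ and take $m$ large. By Proposition~\ref{prop:stable}, the module $G_b \otimes X_\A$ lies in $\cL^m \otimes \cL(\lambda)$, and it reduces isomorphically onto $l^m_{S} \otimes l_T(\lambda)$, where $S \otimes T$ corresponds to $b$. We have just seen that $S = L^\nu$ if and only if $b \in \SDT(\lambda)$, in which case $T = b$. The map $\pr$ sends $\cL^m \otimes \cL(\lambda)$ onto $\Cl_\A \otimes \cL(\lambda)$. Modulo $q$, it is the identity on $l^m_S \otimes l_T(\lambda)$ if $S = L^\nu$ and is zero otherwise. This proves the claims about $G_b$, and the equality of lattices follows from Nakayama's lemma.
\end{proof}

Define a linear map $\Uh \to U^+ U^0$, written $x \mapsto x^\flat$, by
\[
(u\, c_{j_1} \cdots c_{j_r})^\flat = u\, C_{j_1} \cdots C_{j_r} \qquad (u \in U^+,\ j_1 < \cdots < j_r).
\]
It is the identity on $U^+$ and does not depend on $\lambda$.

\begin{thm}\label{thm:projection}
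For every $\lambda \in \Lambda$, we have
\[
\cL(-\infty)^\flat\, \cL(\lambda)_\lambda = \cL(\lambda).
\]
Modulo $q$, for each $b \in \SDT(-\infty)$,
\[
l_b^{\,\flat}\; \overline{\cL(\lambda)_\lambda} =
\begin{cases}
l_b(\lambda) & \text{if } \varphi_i^*(b) \le \lambda_{i+1} - \lambda_i \text{ for all } i \in I_0, \\
0 & \text{otherwise},
\end{cases}
\]
where the left side is the span of the classes of $x^\flat v$, for $v \in \cL(\lambda)_\lambda$ and $x \in \cL(-\infty)$ with class in $l_b$.
\end{thm}

\begin{proof}
Let $\tau \colon \Cl \to \F$ extract the coefficient of $1$ in the basis of ordered monomials. Then $x^\flat v = (\tau \otimes 1)\bigl(x(1 \otimes v)\bigr)$. Propositions~\ref{prop:tails} and~\ref{prop:extended} therefore give the inclusion $\subseteq$ in both displays. By Nakayama's lemma, it remains to prove the reverse inclusion in the second display for $b \in \SDT(\lambda)$. Since $l_b$ does not depend on the path, we may assume that the path defining $G_b$ stays in $\SDT(\lambda)$.

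Keep the notation of the previous proof. Let $\Gamma = \{1\}$ if $\lambda_1 > 0$ and $\Gamma = \{1, \gamma_1\}$ if $\lambda_1 = 0$, and let $R \subseteq \overline{\Cl_\A}$ be the span of $\Gamma$. Suppose that a crystal operator sends $T$ to $T'$ in $\SDT(\lambda)$, and let $P$ be the corresponding Kashiwara operator on $V^m \otimes V$. We know that $P$ induces an isomorphism $\overline{\Cl_\A} \otimes l_T(\lambda) \to \overline{\Cl_\A} \otimes l_{T'}(\lambda)$, which agrees with the map induced by $\pr \circ P$. We claim that
\begin{equation}\label{eq:R}
P\bigl(R \otimes l_T(\lambda)\bigr) \subseteq R \otimes l_{T'}(\lambda).
\end{equation}

Let $g \in \Gamma$ and $y \in \cL(\lambda)_\mu$. The $U_q\bigl(\gl(n)\bigr)$-submodule of $V^m$ generated by $g$ has lowest weight space $\F g$. If $P$ is even, it follows that $\pr\bigl(P(g \otimes y)\bigr) \in g \otimes V$, which gives~\eqref{eq:R}. For the odd operators, Equations~\eqref{eq:Delta} and~\eqref{eq:odd} give
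\begin{align*}
\Delta(\te_{\bon}) &= \te_{\bon} \otimes K_1 K_2 + 1 \otimes \te_{\bon} - (1-q^2)\, C_1 \otimes E_1 K_1^2, \\
\Delta(\tf_{\bon}) &= \tf_{\bon} \otimes K_1 K_2 + 1 \otimes \tf_{\bon} - (1-q^2)\, C_1 \otimes K_1^2 D_1.
\end{align*}
Apply these to $g \otimes y$ and then apply $\pr$. The first terms vanish, the second lie in $g \otimes V$, and the third lie in $\gamma_1 g \otimes V$. This proves~\eqref{eq:R} when $\lambda_1 = 0$. When $\lambda_1 > 0$, we use~\eqref{eq:poles} with $r = \mu_1 - \lambda_1 \ge 0$ to get
\[
E_1 K_1^2 y \in q^{\mu_1+\lambda_1} \cL(\lambda), \qquad K_1^2 D_1 y \in q^{\mu_1+\lambda_1-1} \cL(\lambda).
\]
Both exponents are positive, so the third terms vanish modulo $q$. This proves the claim.

Applying~\eqref{eq:R} along the path and taking $m$ large, we see that $G_b$ maps $R \otimes \overline{\cL(\lambda)_\lambda}$ into $R \otimes l_b(\lambda)$. This map is injective by Proposition~\ref{prop:extended}, so it is bijective by dimension. If $\lambda_1 > 0$, applying $\tau \otimes 1$ shows that $G_b^\flat$ maps $\overline{\cL(\lambda)_\lambda}$ onto $l_b(\lambda)$. If $\lambda_1 = 0$, then $\gamma_1 \otimes v = c_1(1 \otimes v)$ for $v \in V_\lambda$. In this case, applying $\tau \otimes 1$ shows that the images of $G_b^\flat$ and $(G_b c_1)^\flat$ together span $l_b(\lambda)$. Both $G_b$ and $G_b c_1$ have class in $l_b$, which completes the proof.
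\end{proof}

\subsection{Necessity of the Clifford algebra}

\begin{ex}\label{ex:alpha}
There are two elements of weight $\alpha_1$ in $\SDT(-\infty)$. In both, $u_2$ is the only nonempty tail: the element $b = e_1 L^{-\infty} = e_{\bon} L^{-\infty}$ has $u_2 = 1$, and $b' = f_{\bon} e_1^2 L^{-\infty}$ has $u_2 = 12$. Put
\[
g = q^{-1}\bigl(E_{\bon} - (1-q^2) E_1 c_2\bigr),
\]
so that $\partial_1 g = 0$. From~\eqref{eq:cu} and~\eqref{eq:partial}, we compute
\[
\te_1(1) = E_1, \qquad
\te_{\bon}(1) = (1-q^2) E_1 (c_2 - c_1) + qg, \qquad
\tf_{\bon} \te_1^{\,2}(1) = -g + q E_1 (c_2 - c_1).
\]
Hence $\cL(-\infty)_{\alpha_1} = E_1 \cC_\A \oplus g\, \cC_\A$, and the two summands reduce to $l_b$ and $l_{b'}$. Since $c_2 - c_1$ is a unit of $\cC_\A$, both $\te_1(1)$ and $\te_{\bon}(1)$ generate $l_b$, as the crystal predicts. Note that $E_{\bon} \equiv E_1 c_2$ modulo $q\cL(-\infty)$, so $E_{\bon}$ also has class in $l_b$.
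\end{ex}

In this example, neither generator of $U^+_{\alpha_1}$ reaches $l_{b'}$. The same obstruction is present in the polynomial representations themselves, so it does not depend on how one defines Kashiwara operators on $U^+$.

\begin{prop}\label{prop:nogo}
Let $\lambda \in \Lambda$ satisfy $\lambda_2 - \lambda_1 \ge 2$. There is no $\A$-submodule $\cL' \subseteq U^+$ such that $\cL' \cL(\lambda)_\lambda = \cL(\lambda)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:tails}, the elements $b$ and $b'$ of Example~\ref{ex:alpha} both lie in $\SDT(\lambda)$. On $V(\lambda)_\lambda$ we have $E_1 = \te_1$ and $E_{\bon} = \tk_{\bon} \te_1 - q^2 \te_1 \tk_{\bon}$. In weight $\lambda + \alpha_1$ we have $\tk_{\bon}^2 \equiv 1 \pmod q$ by~\eqref{eq:CC}. So each of $E_1$ and $E_{\bon}$ induces an isomorphism $\overline{\cL(\lambda)_\lambda} \to l_b(\lambda)$.

Suppose $u \in U^+$ maps $\cL(\lambda)_\lambda$ into $\cL(\lambda)$. Then so does its component $aE_1 + a'E_{\bon}$ of weight $\alpha_1$. Take $v \in \cL(\lambda)_\lambda \setminus q\cL(\lambda)$ of homogeneous parity. The vectors $E_1 v$ and $E_{\bon} v$ have opposite parities and are nonzero modulo $q$, so $a, a' \in \A$. Therefore the weight $\lambda + \alpha_1$ part of $u\cL(\lambda)_\lambda$ reduces into $l_b(\lambda)$, and $l_{b'}(\lambda)$ is never reached.
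\end{proof}

\end{document}
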